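\documentclass[12pt, a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\title{A short proof that non-periodic sum-manifolds are not leaves of codimension one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{exe}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoAA}{Theorem A$'$}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Fol}{\mathscr{F}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\maketitle

\begin{abstract}
Consider an infinite connected sum of closed manifolds whose fundamental groups are generated by elements of odd order. We show by a short argument that if it is a leaf of a $C^0$ codimension one foliation of a compact manifold, then one compact alteration makes room for two disjoint copies of each of its compact subsets. This gives the non-leaves constructed by Souza and Schweitzer, and their general criterion in dimension $3$. In higher dimensions we obtain that criterion only with a modified hypothesis. An example shows that the last inference in its original proof is not valid.
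\medskip

\noindent{\bf keywords:} non-leaves, sum-manifolds, first return map, codimension one foliations
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof that many infinite connected sums of closed manifolds (``sum-manifolds'' built from ``blocks'') are {\bf non-leaves}, meaning that no leaf of a $C^0$ codimension one foliation of a compact manifold is homeomorphic to them. Call a sum-manifold {\bf admissible} if it is patterned on an infinite tree and the fundamental group of each of its blocks is generated by elements of finite odd order. The trivial group is allowed. The remaining terms are defined in Section \ref{secblocks}. Souza and Schweitzer state the following as their main theorem.

\begin{theoA}[as stated in \cite{SS}]
If infinitely many non-homeomorphic blocks of an admissible sum-manifold $W$ repeat finitely, then $W$ is a non-leaf.
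\end{theoA}

From it they deduce their Theorems B and C, which provide their examples. Our main result is the following.

\begin{theoD}
If an admissible sum-manifold $W$ of dimension $d\geq3$ is homeomorphic to a leaf of a $C^0$ codimension one foliation of a compact manifold, then there is an alteration $W'$ of $W$ that contains two disjoint copies of each compact subset of $W$.

If some block repeats finitely in $W$, then $W'$ can be oriented, in agreement with $W$ outside the altered part, so that the copies preserve orientation.
\end{theoD}

The only foliation theory in the proof is a transverse flow and Reeb stability for compact sets. In contrast to \cite{SS}, it needs no completions of saturated open sets, no Dippolito decomposition \cite{Di}, no product neighborhood of a non-compact leaf, and no study of the holonomy of boundary leaves.

Theorem D yields Theorems B and C, Theorem A in dimension $3$, and a variant of Theorem A in all dimensions (Theorem A$'$). {\em It falls short of Theorem A at full strength, which for $d\geq4$ we can neither prove nor refute.} The obstacle also affects the proof in \cite{SS}. Its last step infers that a compact set without periodic points has infinitely many disjoint iterates, and Example \ref{example} shows that this fails even for a deleted block in an admissible sum-manifold. The alteration in Theorem D is what replaces that step.

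\bigskip
\noindent{\bf History.} Sondow \cite{So} asked which manifolds occur as leaves. All open surfaces do \cite{CC}. The first non-leaves, due to Ghys \cite{Gh} and to Inaba, Nishimori, Takamura and Tsuchiya \cite{INTT}, are sum-manifolds, and Attie and Hurder \cite{AH} found simply connected non-leaves. The proof in \cite{SS} follows Ghys, except that the step just mentioned is substituted for his Section 5. Meni\~no Cot\'on and Schweitzer \cite{MS} later applied Ghys' method to manifolds with infinitely many ends, again through Dippolito's decomposition.

Several ideas below are borrowed. Lemma \ref{copies} is Ghys' argument for properness, and the counting in Section \ref{seccount} is that of \cite{Gh,SS}. Lemma \ref{return} is modeled on Novikov's treatment of vanishing cycles \cite{No}. That two escaping sets cover all but a compact part of the leaf is shown, by other means, in \cite[Proposition 1.16]{MS}, which is the closest earlier result. Our splitting of a boundary into two parts recalls Conley's isolating blocks \cite{Co}. We have not seen elsewhere the direct construction of the return map in this setting, or the alteration used for Theorem D.

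Section \ref{secblocks} contains the definitions and the consequences of Theorem D, which are derived in Section \ref{seccount}. Section \ref{secexample} gives the example. Theorem D is proven in Section \ref{secproof}, which is independent of Sections \ref{seccount} and \ref{secexample}.

One question is left open. Can an admissible sum-manifold of dimension at least $4$ be a leaf although infinitely many of its blocks repeat finitely?

\section{Blocks, alterations, and results}\label{secblocks}

Manifolds are topological. We assume $d\geq3$; in lower dimensions the only possible block of an admissible sum-manifold is $S^2$, so Theorem A is vacuous. A {\bf copy} of a compact space is its image under an embedding.

\begin{defi}[\cite{SS}]
A {\bf block} is a closed connected $d$-manifold $B$. Removing the interiors of finitely many disjoint collared balls gives a {\bf deleted $B$-block}. A {\bf sum-manifold} $W$ is obtained by placing a block $B_v$ at each vertex $v$ of a locally finite tree and forming one connected sum for each edge. The $B_v$ are the {\bf blocks of $W$}. A block $B$ {\bf repeats finitely} in $W$ if $W$ contains a deleted $B$-block but no infinite disjoint family of them.
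\end{defi}

A {\bf piece} of $W$ is the union of the deleted blocks of a finite subtree. It is a compact connected manifold bounded by bicollared spheres, and every compact subset of $W$ lies in the interior of a piece. If $W$ is admissible, van Kampen's Theorem shows that the fundamental groups of $W$ and of its pieces are generated by elements of odd order. In particular $W$ is orientable, and we fix an orientation.

\begin{defi}
An {\bf alteration} of $W$ is a manifold $W'=(W\setminus\Int D)\cup D'$, where $D$ is a piece and $D'$ is a compact manifold, possibly disconnected, with $\partial D'=\partial D$. The {\bf multiplicity} $m(B,Y)\leq\infty$ of a block $B$ in a manifold $Y$ is the supremum of the sizes of the disjoint families of deleted $B$-blocks in $Y$.
\end{defi}

The alteration given by Theorem D satisfies $m(B,W')\geq2m(B,W)$ for every block $B$. The following variant of Theorem A is therefore immediate.

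\begin{theoAA}
Let $W$ be admissible. If for every alteration $W'$ there is a block $B$ with $m(B,W')<2m(B,W)$, then $W$ is a non-leaf.
\end{theoAA}

Following \cite{SS}, $W$ is {\bf non-periodic in homology} if, for some $k\geq2$, the group $H_k(W)$ is a direct sum of cyclic groups of odd prime power order, and infinitely many orders occur a finite non-zero number of times. It is {\bf non-periodic in homotopy} if it is $(k-1)$-connected and $\pi_k(W)$ has this form.

\begin{theoB}
An admissible sum-manifold that is non-periodic in homotopy or in homology is a non-leaf.
\end{theoB}

Admissibility is automatic in the homotopy case. In the homology case it is implicit in \cite{SS}, where Theorem B is deduced from Theorem A.

A set of blocks is {\bf non-repeating} \cite{SS} if it satisfies two conditions. First, the fundamental groups of distinct members have no isomorphic indecomposable free factors. Second, each simply connected member has, in some $H_r$ with $1<r<d$, a cyclic summand of prime power order that no other member has in $H_r$.

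\begin{theoC}
Let $W$ be admissible, with blocks taken from a non-repeating set. If infinitely many members of the set are each used at a finite non-zero number of vertices, then $W$ is a non-leaf.
\end{theoC}

\begin{prop}\label{dimthree}
Theorem A holds as stated when $d=3$.
\end{prop}

\section{Counting blocks}\label{seccount}

Here we deduce the last three statements from Theorem D. Consider the following invariants $\nu$ of a block:
\begin{enumerate}
\item the number of factors isomorphic to a given group $\Gamma\not\approx1,\Zset$ when $\pi_1$ is written as a free product of freely indecomposable groups;
\item the number of summands $\Zset_q$ in $H_r$, for a given prime power $q$ and a given $r$ with $2\leq r\leq d-2$.
\end{enumerate}
The first is well defined because a finitely generated group has a finite decomposition of this kind, with factors unique up to order and isomorphism (Grushko and Kurosh, see \cite{K}). On any one block, only finitely many of these invariants are non-zero.

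Extend $\nu$ to compact manifolds bounded by spheres by capping the spheres with balls and adding over components. By the theorems of van Kampen and Mayer--Vietoris, {\em cutting along a bicollared sphere does not change $\nu$}. Put $\nu(W)=\sum_v\nu(B_v)$.

\begin{lemma}\label{count}
If $W$ is admissible and $0<\nu(W)<\infty$ for infinitely many of the invariants $\nu$, then $W$ satisfies the hypothesis of Theorem A$'$.
\end{lemma}

\begin{proof}
Given an alteration $W'=(W\setminus\Int D)\cup D'$, choose one of these $\nu$ with $\nu(D')=0$, and let $n=\nu(W)$. Take a piece that includes all vertices with $\nu(B_v)>0$ and cap it to get a block $B$. Then $\nu(B)=n$ and $m(B,W)\geq1$.

Suppose that $W'$ contains two disjoint deleted $B$-blocks. Shrinking them along collars makes their boundaries bicollared. They lie in the interior of a compact manifold $Y$ made of $D'$ and finitely many of the deleted $B_v$. Cutting $Y$ into these constituents gives $\nu(Y)\leq n$. Cutting out the two deleted $B$-blocks gives $\nu(Y)\geq2n$. This is absurd, so $m(B,W')\leq1$.
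\end{proof}

\begin{proof}[Proof of Theorem B]
The Hurewicz Theorem reduces the homotopy case to the homology case. An open $d$-manifold has no homology torsion in degrees $\geq d-1$, so $k\leq d-2$. Then $H_k(W)\approx\bigoplus_vH_k(B_v)$, and Lemma \ref{count} applies with invariants of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem C]
A group generated by torsion has no free factor $\Zset$, and a simply connected block has $H_{d-1}=0$. Hence for each member of the set that is used in $W$, some $\nu$ is positive on that member and zero on the others. If the member is used finitely often, then $0<\nu(W)<\infty$. Lemma \ref{count} applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimthree}]
A closed connected oriented $3$-manifold is uniquely a connected sum of oriented primes \cite{Mi}. For an oriented prime $P\neq S^2\times S^1$, let $\nu_P$ count the summands equal to $P$. This is unchanged by cutting along spheres, as above. By admissibility, no $B_v$ has a summand $S^2\times S^1$.

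If $\nu_P(W)=\infty$ for every prime summand $P$ of $B_v$, then $B_v$ does not repeat finitely. Indeed, take finitely many disjoint copies of $B_v$ minus a ball, with bicollared boundaries. Their complement is connected and contains almost all the deleted blocks of $W$. In it we can find disjoint once-punctured copies of the oriented prime summands of $B_v$ and join them by tubes to get one more copy. Induction gives an infinite disjoint family.

So each finitely repeating block of $W$ has a summand $P$ with $0<\nu_P(W)<\infty$. Such a $P$ occurs at only finitely many vertices, so under the hypothesis of Theorem A there are infinitely many of them. The count in Lemma \ref{count}, made with $\nu_P$ and oriented copies, now contradicts the second assertion of Theorem D if $W$ is a leaf.
\end{proof}

\section{A block that cannot be displaced}\label{secexample}

At the end of the proof in \cite{SS}, a deleted block $C$ contains no periodic point of a homeomorphism $h$ of the leaf. It is concluded that the sets $h^{nr}(C)$, $n\geq0$, are disjoint for some $r>0$.

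\begin{exe}\label{example}{\rm
Let $h[x:y:z]=[x:2y:4z]$ on $\CP$. The smooth arc $J=\{[1-s:0:s]:0\leq s\leq1\}$ is invariant, so $h$ is a homeomorphism of $L=\CP\setminus J$. This manifold is homeomorphic to $\CP$ minus a point, which is the admissible sum-manifold $\CP\#S^4\#S^4\#\cdots$. The only periodic point in $L$ is $[0:1:0]$.

The line $x+y+z=0$ misses this point and $J$. A thin closed tubular neighborhood $C$ of the line is thus a deleted $\CP$-block in $L$ without periodic points. Since any two projective lines meet, no two iterates of $C$ are disjoint.}
\end{exe}

This does not contradict Theorem A, since only one block of $L$ repeats finitely. It locates the difficulty. Points with $z\neq0$ leave every compact subset of $L$ under forward iteration, and points with $x\neq0$ do so under backward iteration. The block $C$ lies in the union of these two escaping sets but in neither one alone.

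For the return map of a $C^2$ foliation, the generalized Kopell Lemma puts a neighborhood of each end of the leaf inside one of the two escaping sets \cite[\S2]{MS}, and this repairs the step in \cite{SS}. That lemma is not available in class $C^0$.

\section{The return map and proof of Theorem D}\label{secproof}

Identify $W$ with a leaf $L$ of a $C^0$ codimension one foliation $\Fol$ of a compact manifold $M$. If every piece has infinitely many disjoint copies in $L$, then no block repeats finitely and Theorem D holds with $W'=W$. So we assume:
\begin{equation}
\text{some piece $C_0$ has no infinite disjoint family of copies in $L$.}\tag{$*$}
\end{equation}
The same is then true of every piece containing $C_0$.

After doubling along any boundary, $M$ is closed. Since $\pi_1(L)$ has no subgroup of index two, $L$ lifts homeomorphically to any double cover, so we may take $\Fol$ to be transversely oriented. There is a transverse one-dimensional foliation, in the sense that $M$ is covered by product boxes in which it is vertical and $\Fol$ is horizontal (\cite{Si}; \cite[Chapter IV, Theorem 1.1.1]{HH}). Being oriented, it consists of the orbits of a continuous flow \cite{Wh}, written $x\cdot t$. For every leaf $F$, the map $(x,t)\mapsto x\cdot t$ is a local homeomorphism $F\times\Rset\to M$.

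A {\bf sheet} over a connected submanifold $C$ of a leaf is a continuous function $u:C\to\Rset$ such that the map $\hat u(x)=x\cdot u(x)$ takes $C$ into a single leaf. We use two standard facts.

\begin{enumerate}
\item[(S1)] {\em Long boxes.} Given $x\in M$ and $T>0$, there is a connected neighborhood $V$ of $x$ in its leaf such that each $t\in[-T,T]$ is the value at $x$ of a unique sheet over $V$, and this sheet depends continuously on $t$. The neighborhood can be taken arbitrarily small.
\item[(S2)] {\em Reeb stability.} Let $u$ be a sheet over a copy $C$ of a piece, and let $o\in C$. Each $s$ near $u(o)$ is the value at $o$ of a sheet $u_s$ over $C$, and $u_s\to u$ uniformly as $s\to u(o)$.
\end{enumerate}

Fact (S1) comes from covering an orbit segment by boxes. It implies that two sheets over $C$ that agree at a point coincide, and that an increasing limit of sheets is a sheet if it is finite everywhere. Fact (S2) holds because $C$ is compact and the holonomy along $\hat u$ is trivial. Indeed, $\pi_1(C)$ is generated by torsion, while the group of germs of increasing homeomorphisms of $(\Rset,0)$ is torsion free.

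\begin{lemma}\label{copies}
Let $C$ be a copy, in any leaf, of a piece containing $C_0$, and let $o\in C$. Then $o\cdot t\notin L$ for all sufficiently small $t\neq0$.
\end{lemma}

\begin{proof}
The map $(x,t)\mapsto x\cdot t$ is locally injective, and it is injective on the compact set $C\times\{0\}$. Hence it is injective on some $C\times[-\varepsilon,\varepsilon]$. Apply (S2) to the zero sheet. For small $t$ the sets $\hat u_t(C)$ are disjoint copies of $C$, and $\hat u_t(C)\subset L$ whenever $o\cdot t\in L$. By $(*)$ this happens for only finitely many small $t$.
\end{proof}

Applied to the pieces of $L$ itself, the lemma shows that each point of $L$ has a box meeting $L$ in a single plaque. Thus $L$ has the topology induced from $M$, and $X=\overline L\setminus L$ is compact and saturated.

For $x\in L$, let $\tau(x)$ and $b(x)$ be the first positive times at which the orbit of $x$ meets $\overline L$ and $X$ respectively, or $\infty$ if there is none. Both target sets are closed and saturated. So by (S1), each of these functions is finite on an open subset of $L$ and is locally a sheet there.

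\begin{lemma}\label{return}
The function $\tau$ is finite everywhere, and $h(x)=x\cdot\tau(x)$ is a homeomorphism of $L$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many compact boxes. In each box, only a highest plaque of $L$ can contain points with $\tau=\infty$. So all such points lie in the interior of one piece $C\supset C_0$, and the ``wall''
$$\Pi=\{y\cdot t: y\in\partial C,\ 0\leq t\leq\tau(y)\}$$
is compact. Fix $o\in\partial C$. Let $I$ be the largest subinterval of $[0,\tau(o)]$ containing $0$ such that each $s\in I$ is the value at $o$ of a sheet $u_s$ over $C$. By (S2), $I$ is open in $[0,\tau(o)]$, and $u_s$ increases continuously with $s$. For $0<s<\tau(o)$ the leaf through $o\cdot s$ misses $\overline L$. Hence $u_s\leq\tau$ for all $s\in I$, and so $\hat u_s(\partial C)\subset\Pi$.

Suppose that $I=[0,\sigma)$. The limit of the $u_s$ is then not a sheet, so $u_s(x)\to\infty$ for some $x\in C$. The positive orbit of $x$ misses $\overline L$ and is covered by the sets $\hat u_s(C)$. Let $z$ be an $\omega$-limit point of this orbit. The positive orbit of $x$ crosses every open plaque through an $\omega$-limit point, and the whole orbit of $z$ consists of such points. Therefore {\em the orbit of $z$ misses $L$}.

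In particular $z\notin\Pi$. Take a connected open plaque $Q\ni z$ disjoint from $\Pi$. It meets the positive orbit of $x$, and hence some $\hat u_s(C)$. The set $Q\cap\hat u_s(C)$ is closed in $Q$. It is also open in $Q$, because $\hat u_s$ sends $\partial C$ into $\Pi$ and is a local homeomorphism from $\Int C$ to the leaf of $Q$. So $z\in\hat u_s(C)$, and the orbit of $z$ meets $L$ after all.

This contradiction shows that $\tau(o)\in I$. The positive sheet $u_{\tau(o)}$ carries $C$ into $\overline L$, so $\tau$ is finite on $C$, and hence on $L$.

Now $\tau$ is a sheet over $L$, so $h$ maps $L$ continuously into one leaf $F\subset\overline L$. It is injective, since $x$ is the first point of $\overline L$ on the negative orbit of $h(x)$. If $F\neq L$, plaques of $L$ accumulate on the plaque through $h(o)$, contrary to Lemma \ref{copies} for $h(C)$. Thus $h(L)\subset L$. The same argument for the reversed flow gives a continuous inverse.
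\end{proof}

Let $Z^+$ and $Z^-$ be the open subsets of $L$ consisting of the points whose positive, respectively negative, orbit meets $X$. Since $X$ is saturated, $X\cdot(-1,1)$ is an open subset of $M$ containing $X$. Therefore
$$K=\overline L\setminus \bigl(X\cdot(-1,1)\bigr)$$
is a compact subset of $L$, and $L=K\cup Z^+\cup Z^-$.

\begin{lemma}\label{escape}
Let $C\subset L$ and $E^\pm\subset Z^\pm$ be compact. For all large $k$,
$$\text{\rm(a)}\quad h^{\pm k}(E^\pm)\cap C=\varnothing,\qquad\qquad
\text{\rm(b)}\quad h^k(C)\subset K\cup Z^+.$$
\end{lemma}

\begin{proof}
Let $\tau_k=\sum_{j=0}^{k-1}\tau\circ h^j$, so that $h^k(x)=x\cdot\tau_k(x)$. These times are the successive visits of the orbit to $\overline L$, and all the visits are to $L$, so $\tau_k<b$. If $\tau_k(x)$ has a finite limit $t$, then $x\cdot t\in\overline L$, and $x\cdot t\notin L$ by Lemma \ref{copies}. Hence the continuous functions $\tau_k$ increase to $b$.

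By Dini's Theorem the convergence is uniform on $E^+$. So $h^k(E^+)$ eventually lies in any given neighborhood of $X$, for instance in $M\setminus C$. This and the same argument for the reversed flow give (a).

On the compact set $C\setminus Z^+$ we have $b=\infty$, so $\tau_k>1$ there for all large $k$. Then $h^k(C\setminus Z^+)\subset K$. Since $\tau_k<b$, we also have $h^k(Z^+)\subset Z^+$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem D]
Choose a piece $D$ with $K\subset\Int D$, and let $O=L\setminus\Int D$. The boundary $\partial D$ is a union of spheres covered by $Z^+$ and $Z^-$. Give it a smooth structure and take a smooth function on it that equals $-1$ off $Z^+$ and $1$ off $Z^-$. A regular value in $(-1,1)$ splits it as
$$\partial D=\Sigma^+\cup\Sigma^-,\qquad\Sigma^\pm\subset Z^\pm,$$
where the compact submanifolds $\Sigma^\pm$ meet in their common boundary $P$. Any of these three sets may be empty.

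Take three copies $D_1,D_2,D_3$ of $D$. Using identity maps, glue $D_1$ to $D_2$ along $\Sigma^-$ and $D_2$ to $D_3$ along $\Sigma^+$:
$$D'=D_1\cup_{\Sigma^-}D_2\cup_{\Sigma^+}D_3 .$$
Near $P$ each copy is the product of $P$ with a plane sector, and the three sectors are laid side by side. So $D'$ is a compact manifold. Its boundary consists of the $\Sigma^+$ of $D_1$ and the $\Sigma^-$ of $D_3$, and is thus identified with $\partial D$. Put $W'=O\cup D'$. There are two embeddings
$$j_+:L\setminus\Sigma^-\to W',\qquad j_-:L\setminus\Sigma^+\to W'.$$
Both are the identity on points of $O$. The first sends $\Int D$ to $\Int D_1$, and the second sends it to $\Int D_3$.

Let $C\subset L$ be compact. By Lemma \ref{escape} with $E^-=\Sigma^-$, there is an even $k$ such that $C^+=h^k(C)$ misses $\Sigma^-$ and lies in $K\cup Z^+$. Then
$$E^+=(C^+\cap O)\cup\Sigma^+$$
is a compact subset of $Z^+$. By Lemma \ref{escape}(a), there is an even $l$ such that $C^-=h^{-l}(C)$ misses $E^+$. Thus $j_+(C^+)$ and $j_-(C^-)$ are both defined, and they are copies of $C$. They do not meet in $O$, by the choice of $l$. Outside $O$, one lies in $\Int D_1$ and the other in $\Int D_3$. So they are disjoint.

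Finally, orient $O$, $D_1$ and $D_3$ as in $L$, and give $D_2$ the opposite orientation. This orients $W'$, and $j_\pm$ preserve orientation, as do the even powers of $h$.
\end{proof}

The map in Example \ref{example} satisfies the conclusions of Lemma \ref{escape}, with $Z^+=\{z\neq0\}$, $Z^-=\{x\neq0\}$ and $K$ a small compact neighborhood of $[0:1:0]$. So those conclusions alone cannot give two disjoint copies in $W$ itself. In that example one can take $D=\{[x:1:z]:|x|,|z|\leq1\}$, and $D'$ is then $S^2\times S^2$ minus a ball. The construction recovers the classical fact that $\CP\#(S^2\times S^2)$ contains two disjoint deleted $\CP$-blocks.

\end{document}
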